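\documentclass[a4paper,11pt]{article}
\usepackage{mathrsfs,amsfonts,amssymb,amsmath}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\Ri}{\mathscr{R}}
\newcommand{\dc}{\mathcal{O}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\cvd}{\hspace*{\fill}$\Box$\par\vspace{3mm}}

\begin{document}

\title{Classification of Generalized Statistics in Two Dimensions:\\
Massive Fields with a Compact Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all localized endomorphisms of the observable algebra $\A=\F^G$ of a two-dimensional field theory with twisted duality, the split property for wedges and an arbitrary compact gauge group $G$. Neither transportability nor finite statistics is assumed. With intertwiners taken in $\A$, these endomorphisms form a braided tensor $C^*$-category equivalent to that of the nonzero separable representations of the quantum double of $G$. This gives the complete list of statistics which a sector can carry, and decides which endomorphisms are implemented by fields. For one free massive Dirac field, the known kink automorphisms, extended to odd charge, exhaust the irreducible localized endomorphisms. Two free Dirac fields already admit continuous families with non-abelian braid statistics and with infinite statistics.
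\end{abstract}

\section{Introduction}

In four space-time dimensions the statistics of a localized charge is an invariant of its superselection sector \cite{DHR}. In two dimensions the braid group replaces the permutation group \cite{FRS}, and in massive theories even the invariance may be lost. The gauge invariant part $\A$ of a field algebra $\F$ then violates Haag duality. Two localized endomorphisms of $\A$ can define equivalent representations without being equivalent through an observable, and their statistics need not agree.

The free massive Dirac field is the standard example. Following Adler \cite{Ad}, Salvitti \cite{Sa} studied automorphisms labelled by an even charge $n$ and a real kink parameter $\lambda$, with statistics $e^{\pm2\pi in\lambda}$. He proved that their Bogoliubov implementers lie outside $\F$ unless $\lambda\in2\mathbb Z$. He also derived a braiding for the category they generate, using the asymptotic abelianness of \cite{BDMRS}. This leaves two questions: is the family complete, and what replaces it when the gauge group is not abelian?

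We answer both, in a model independent setting. Let $\Delta$ be the category of \emph{all} endomorphisms of $\A$ localized in some double cone, with intertwiners in $\A$. Our main result (Theorems \ref{complete}, \ref{equiv} and \ref{braid}) is an equivalence of braided tensor $C^*$-categories
$$
\Delta\simeq\mathrm{Rep}\,D(G),
$$
where $G$ is the compact gauge group and $D(G)=C(G)\rtimes G$ is its quantum double. Thus a localized endomorphism is classified by a representation of $G$, its \emph{charge}, and a covariant spectral measure on $G$, its \emph{flux}. The sector sees only the charge, whereas the statistics depends on both. The parameter $\lambda$ is the flux for $G=\mathrm U(1)$.

The closest earlier work is that of M\"uger \cite{Mu1}, whose hypotheses we adopt. He constructed disorder operators from the split property for wedges. For finite $G$ he obtained an action of $D(G)$ on an extended field net, $R$-matrix commutation relations, and endomorphisms labelled by representations of $D(G)$. Our construction in Sect.~3 extends his to all compact groups and to infinite-dimensional representations. The principal new point is the converse: there are no other localized endomorphisms. To our knowledge this was not known for these theories even for finite groups or for $\mathrm U(1)$. For trivial $G$ it reduces to the absence of localized charges, proved for transportable charges in \cite{Mu2}.

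Completeness theorems of this kind are known on the lattice, for finite-dimensional Hopf algebras \cite{NS} (see also \cite{SV}) and for fusion categories \cite{Jo}. They concern finitely many irreducible objects, all of finite dimension. Here there are in general uncountably many, and they can have infinite dimension. The representation theory of $D(G)$ is due to Koornwinder and Muller \cite{KM}. It has recently been proposed, on categorical grounds, as the description of continuous symmetries in two dimensions \cite{JLTWZ}, and continuous categories of endomorphisms of a single factor are constructed in \cite{BK}.

The paper is arranged as follows. Sect.~2 contains the axioms and their first consequences. In Sect.~3 we construct endomorphisms from representations of $D(G)$, and in Sect.~4 we prove completeness. Sect.~5 decides which implementers are fields. In Sect.~6 we compute the braiding and compare it with that given by asymptotic abelianness. Sect.~7 treats free Dirac fields.

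\section{Preliminaries}

The space-like complement $\dc'$ of a double cone consists of a left wedge $\We_-(\dc)$ and a right wedge $\We_+(\dc)$. We write $\dc_1\prec\dc_2$ if $\dc_1\subset\We_-(\dc_2)$. The field algebra of an unbounded region is the von Neumann algebra generated by those of the double cones it contains. Our assumptions are the following.

\begin{enumerate}
\item $\dc\mapsto\F(\dc)$ is an isotonous net of von Neumann algebras on a separable Hilbert space $\Hi$ of dimension greater than one. Its $C^*$-inductive limit $\F$ is irreducible.
\item A unit vector $\Omega$ is cyclic and separating for every $\F(\dc)$.
\item $U$ is a faithful, strongly continuous unitary representation of a compact group $G$. It fixes $\Omega$, and $\beta_g=\Ad U(g)$ preserves every $\F(\dc)$.
\item (\emph{Twisted duality}) There is a central element $k\in G$ with $k^2=e$ such that, with $Z=(1+iU(k))/(1+i)$ and $F^\tau=ZFZ^*$, one has $\F(S)^\tau=\F(S')'$ for every double cone or wedge $S$. The Bose case is $k=e$.
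\item (\emph{Split property for wedges}) Put
$$\Le(\dc)=\F(\We_-(\dc)),\qquad \Ri(\dc)=\F(\We_+(\dc))^\tau .$$
For every $\dc$ there is a unitary $Y_\dc:\Hi\to\Hi\otimes\Hi$ such that $\Ad Y_\dc$ sends $x\in\Le(\dc)$ to $x\otimes1$, $y\in\Ri(\dc)$ to $1\otimes y$, and $U(g)$ to $U(g)\otimes U(g)$.
\end{enumerate}
Axiom 5 is the gauge covariant form of the split property used in \cite[Sect.~2.1]{Mu1}, which comes from the standard implementation of \cite{DL}. Covariance and the spectrum condition will not be needed.

The observables are $\A(\dc)=\F(\dc)^G$, and $\A$ is their $C^*$-inductive limit, acting on $\Hi$. Its restriction to the $U$-invariant vectors is the vacuum representation $\pi_0$. An endomorphism (always a $*$-endomorphism) of $\A$ is \emph{localized} in $\dc$ if it is the identity on $\A(\dc_1)$ for all $\dc_1\subset\dc'$. The objects of $\Delta$ are the localized endomorphisms, and
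$$(\rho,\sigma)=\{S\in\A: S\rho(A)=\sigma(A)S\ \text{ for all }A\in\A\}.$$
The tensor product is composition, with $S\times T=S\rho(T)$ for $S\in(\rho,\rho')$.

The mean over $G$ is normal. Hence $\A''=U(G)'$, and $\Le(\dc)^G$, $\Ri(\dc)^G$ are the weak closures of the local observables in the two wedges. Invariant operators commute with $Z$, so Axiom 4 gives
\begin{equation}\label{dual}
\A(\dc)=U(G)'\cap\Le(\dc)'\cap\Ri(\dc)',
\end{equation}
\begin{equation}\label{order}
\Ri(\dc_1)'\subset\Le(\dc_2)\quad\text{if }\dc_1\prec\dc_2 .
\end{equation}
An element of $\A'=U(G)''$ maps $\Omega$ to a multiple of itself, and $\Omega$ is cyclic for $\Le(\dc)$ and $\Ri(\dc)$. Therefore
\begin{equation}\label{scalar}
\A'\cap\Le(\dc)'=\A'\cap\Ri(\dc)'=\mathbb C1 .
\end{equation}

If $H$ is a Hilbert space and $V:H\otimes\Hi\to\Hi$ is bounded, its \emph{components} are the operators $V_\xi=V(\xi\otimes\,\cdot\,)$, $\xi\in H$. Matrix entries of operators $H\otimes\Hi\to H'\otimes\Hi$ are defined in the same way.

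\subsection{Gauge covariant type I factors}

\begin{defi}
A \emph{block} is a type I factor $\M\subset B(\Hi)$ with a unitary representation $w:G\to\M$ such that $w(g)^*U(g)\in\M'$ for all $g$, and some isomorphism $\M\to B(\Hi)$ carries $w$ to $U$.
\end{defi}

Set $\N_\dc=Y_\dc^*(B(\Hi)\otimes1)Y_\dc$ and $u_\dc(g)=Y_\dc^*(U(g)\otimes1)Y_\dc$. Then $(\N_\dc,u_\dc)$ and $(\N_\dc',u_\dc^*U)$ are blocks, and
$$\Le(\dc)\subset\N_\dc\subset\Ri(\dc)'.$$
Since $U\otimes U\cong U$, two commuting blocks generate a block.

\begin{lem}\label{blocks}
(a) $U$ contains every irreducible representation of $G$ with infinite multiplicity.

\noindent(b) If $\dc_1\prec\dc_2$, then $\N_{\dc_1}\subset\N_{\dc_2}$ and $\M=\N_{\dc_1}'\cap\N_{\dc_2}$ is a block. One has $\M^G\subset\A(\dc)$ if $\dc\supset\dc_1\cup\dc_2$, and $\A(\dc)\subset\M^G$ if $\dc_1\prec\dc\prec\dc_2$.
\end{lem}

\pf (a) The modular conjugation of $(\F(\dc),\Omega)$ commutes with $U$, so $\bar U\cong U\cong U\otimes U$. The matrix coefficients of the irreducible subrepresentations of $U$ thus span a unital $*$-algebra, which separates the points of $G$. By Stone--Weierstrass and Schur orthogonality, every irreducible representation occurs. As $\Hi\cong\Hi\otimes\Hi$ is infinite-dimensional, $U\otimes\bar U$ contains the trivial representation infinitely often. Now use $U\cong U\otimes U\otimes\bar U$.

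(b) By (\ref{order}), $\N_{\dc_1}\subset\Le(\dc_2)\subset\N_{\dc_2}$. Hence $\Ad Y_{\dc_2}$ carries $\M$ to $\N_{\dc_1}'\otimes1$ and $w=u_{\dc_1}^*u_{\dc_2}$ to $u_{\dc_1}^*U\otimes1$. This shows that $(\M,w)$ is a block. If $\dc\supset\dc_1\cup\dc_2$, then $\Le(\dc)\subset\N_{\dc_1}$ and $\Ri(\dc)\subset\N_{\dc_2}'$. If $\dc_1\prec\dc\prec\dc_2$, these inclusions are reversed. In both cases (\ref{dual}) gives the claim. \cvd

By (a), $v\otimes U\cong U$ for every representation $v$ of $G$ on a separable space $H\ne0$. So for every block $\M$ there is a unitary $\Psi:H\otimes\Hi\to\Hi$ with
\begin{equation}\label{Psi}
\Psi_\xi\in\M,\qquad \Psi\,(v(g)\otimes U(g))=U(g)\Psi .
\end{equation}
Its components satisfy $\Psi_\xi^*\Psi_\eta=(\xi,\eta)1$ and $\beta_g(\Psi_\xi)=\Psi_{v(g)\xi}$.

\begin{lem}\label{mult}
Let $P\supset\Le(\dc)$ be a $\beta$-invariant von Neumann algebra.

\noindent(a) $P=P^G\vee\Le(\dc)$.

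\noindent(b) If $S$ commutes with $P^G$ and is a norm limit of operators $S_n\in\Le(\dc_n)'$, for some double cones $\dc_n$, then $S\in P'$.

\noindent The same statements hold with $\Ri$ in place of $\Le$.
\end{lem}

\pf The elements of irreducible multiplets $F_1,\dots,F_d\in P$ span a weakly dense subspace of $P$. By (\ref{order}), each algebra $\Le(\dc)$ or $\Ri(\dc)$ contains a block. It therefore contains isometries $\psi_1,\dots,\psi_d$ with orthogonal ranges which transform like the $F_i$. Then $A=\sum_jF_j\psi_j^*\in P^G$ and $F_i=A\psi_i$, which proves (a). For (b), choose the $\psi_i$ in $\Le(\dc)\cap\Le(\dc_n)$. Then
$$\|[S,F_i]\|=\|A\,[S-S_n,\psi_i]\|\le2\|S-S_n\|\sum_j\|F_j\|\longrightarrow0 .$$
\cvd

By (b) and (\ref{dual}), an element of $\A$ which commutes with all local observables in $\dc'$ belongs to $\A(\dc)$. In particular
\begin{equation}\label{locint}
(\rho,\sigma)\subset\A(\dc)\quad\text{if $\rho$ and $\sigma$ are localized in }\dc .
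\end{equation}

\subsection{The quantum double of a compact group}

A \emph{module} is a triple $\mathsf H=(H,v,E)$. Here $H\ne0$ is a separable Hilbert space, $v$ is a continuous unitary representation of $G$ on $H$, and $E$ is a spectral measure on $G$ with
$$v(g)E(B)v(g)^*=E(gBg^{-1})$$
for all Borel sets $B$. Modules are the nondegenerate representations of $D(G)=C(G)\rtimes G$ \cite{KM}. They form the category $\mathrm{Rep}\,D(G)$, whose arrows are the bounded operators intertwining both $v$ and $E$. The tensor product carries $v\otimes v'$ and the image of $E\otimes E'$ under $(h,h')\mapsto hh'$.

For a unitary representation $u$ of $G$ put
$$X[u]=\int_GE(dh)\otimes u(h),\qquad X=X[U].$$
This unitary acts as $1\otimes u(h)$ on the fibre over $h$ in the direct integral decomposition of $H$. The following properties are immediate; the last uses Lemma \ref{blocks}(a) and the Peter--Weyl theorem.
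\begin{itemize}
\item[(X1)] If $t$ intertwines $u$ and $u'$, then $(1\otimes t)X[u]=X[u'](1\otimes t)$. In particular $X$ commutes with $1\otimes\A$.
\item[(X2)] $X[u]$ commutes with $v\otimes u$, and $X[u_1u_2]=X[u_1]X[u_2]$ for commuting representations $u_1,u_2$.
\item[(X3)] An operator $T:H\to H'$ intertwines $E$ and $E'$ if and only if $(T\otimes1)X=X'(T\otimes1)$.
\end{itemize}
The operator $X$ of $\mathsf H\otimes\mathsf H'$ is $X_{13}X'_{23}$. With $\Sigma$ the flip, the braiding is
$$c_{\mathsf H,\mathsf H'}=\Sigma\,X[v']:H\otimes H'\to H'\otimes H .$$

By Mackey's imprimitivity theorem, the irreducible modules correspond to pairs $(C,\nu)$, where $C$ is the conjugacy class of some $g\in G$ and $\nu$ is an irreducible representation of the centralizer $G_g$ \cite{KM}. The measure $E$ is concentrated on $C$, and $v=\mathrm{Ind}_{G_g}^G\nu$.

\section{Endomorphisms with given charge and flux}

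A smeared kink acts as two different gauge transformations on the two sides of a double cone. The next definition allows their ratio to be operator valued.

\begin{defi}
An \emph{implementer} of type $\mathsf H$, localized in $\dc$, is a unitary $V:H\otimes\Hi\to\Hi$ such that
\begin{itemize}
\item[(I1)] $V(v(g)\otimes U(g))=U(g)V$ for $g\in G$;
\item[(I2)] $V(1\otimes y)=yV$ for $y\in\Ri(\dc)$;
\item[(I3)] $VX^*(1\otimes x)=xVX^*$ for $x\in\Le(\dc)$.
\end{itemize}
We set $\rho_V(A)=V(1\otimes A)V^*$ for $A\in\A$.
\end{defi}

\begin{pro}\label{exist}
Implementers of every type exist in every double cone.
\end{pro}

\pf Choose $\dc_1\prec\dc_2$ inside $\dc$, and $\Psi$ as in (\ref{Psi}) for the block $\N_{\dc_1}'\cap\N_{\dc_2}$. Put
\begin{equation}\label{standard}
V=\Psi\,X[u_{\dc_1}].
\end{equation}
The operator $X[u_{\dc_1}]$ commutes with $v\otimes u_{\dc_1}$ and with $1\otimes u_{\dc_1}^*U$, which gives (I1). The components of $V$ lie in $\N_{\dc_2}\subset\Ri(\dc)'$. Those of $VX^*=\Psi X[u_{\dc_1}^*U]^*$ lie in $\N_{\dc_1}'\subset\Le(\dc)'$. \cvd

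\begin{pro}\label{props}
Let $V,V'$ be implementers of types $\mathsf H,\mathsf H'$, localized in $\dc$.

\noindent(a) $\rho_V$ is an endomorphism of $\A$ localized in $\dc$.

\noindent(b) If $\rho_V$ is localized in some double cone $\dc_1$, then so is $V$.

\noindent(c) $V(1\otimes V')$ is an implementer of type $\mathsf H\otimes\mathsf H'$, and it implements $\rho_V\rho_{V'}$.

\noindent(d) The map $T\mapsto V'(T\otimes1)V^*$ is a bijection from the arrows $\mathsf H\to\mathsf H'$ onto $(\rho_V,\rho_{V'})$.
\end{pro}

\pf Write $\check V=VX^*$. By (X1), $\rho_V(A)=\check V(1\otimes A)\check V^*$ as well.

(a) The two expressions for $\rho_V$ show that it fixes the observables in $\We_+(\dc)$ and in $\We_-(\dc)$, respectively. Let $A\in\A(\hat\dc)$ with $\hat\dc\supset\dc$. Then $\rho_V(A)$ is gauge invariant, and the same two expressions show that it commutes with $\Ri(\hat\dc)$ and $\Le(\hat\dc)$. By (\ref{dual}), $\rho_V(A)\in\A(\hat\dc)$.

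(b) Take $\hat\dc\supset\dc\cup\dc_1$. The operators $y$ satisfying $V(1\otimes y)=yV$ form a von Neumann algebra. It contains $\Ri(\hat\dc)$ and $\Ri(\dc_1)^G$, hence $\Ri(\dc_1)$ by Lemma \ref{mult}(a). The argument for $\check V$ and $\Le(\dc_1)$ is the same.

(c) Only (I3) needs proof. Since $\check V'$ intertwines $v'\otimes U$ and $U$, (X1) gives $X(1\otimes\check V')=(1\otimes\check V')X[v']_{12}X_{13}$. Hence
$$V(1\otimes V')(X_{13}X'_{23})^*=V(1\otimes\check V')X_{13}^*=\check V(1\otimes\check V')X[v']_{12},$$
and the components of the last operator commute with $\Le(\dc)$.

(d) For an arrow $T$, the operator $V'(T\otimes1)V^*=\check V'(T\otimes1)\check V^*$ is invariant and commutes with $\Ri(\dc)$ and $\Le(\dc)$. So it lies in $\A(\dc)$, and it clearly intertwines $\rho_V$ and $\rho_{V'}$.

Conversely, let $S\in(\rho_V,\rho_{V'})$. By (\ref{locint}), $S\in\A(\dc)$. The matrix entries of $V'^*SV$ lie in $\A'\cap\Ri(\dc)'$, and those of $\check V'^*S\check V$ lie in $\A'\cap\Le(\dc)'$. By (\ref{scalar}),
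$$V'^*SV=T\otimes1,\qquad X'(T\otimes1)X^*=T_1\otimes1$$
for some operators $T,T_1$. Evaluation on the vectors $\xi\otimes\Omega$ gives $T_1=T$. Thus $T$ intertwines $E$ and $E'$, by (X3). It intertwines $v$ and $v'$ because $S$ is invariant. \cvd

\section{There are no other localized endomorphisms}

We must recover $v$ and $E$ from an endomorphism which is given only on gauge invariant operators. The idea is to use a distant block as a reference frame for $G$, relative to which every field becomes an observable. The map $x\mapsto\tilde x$ below is familiar from the theory of crossed products and of quantum reference frames \cite{LMB}. The resulting extension of $\rho$ plays the role of the induced endomorphism of \cite{LR}, but its definition needs no braiding.

By Lemma \ref{blocks}(a), a block $\M$ can be identified with $B(L^2(G)\otimes\ell^2)$ in such a way that $w$ acts by left translations. Fix such an identification. Let $\mu(f)$ be multiplication by $f\in C(G)$, let $(r(h)\xi)(g)=\xi(gh)$, and let $\M^\circ=1\otimes B(\ell^2)$. Then $\M^G=r(G)''\vee\M^\circ$ and
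$$\beta_h(\mu(f))=\mu(f(h^{-1}\,\cdot\,)),\qquad r(h)\mu(f)r(h)^*=\mu(f(\,\cdot\,h)).$$
If a von Neumann algebra $P$ commutes with $\M$, then $P\vee\M\cong P\,\bar\otimes\,\M$ contains $L^\infty(G,P)=P\,\bar\otimes\,L^\infty(G)$.

For a second block $\M_*$ commuting with $\M$, let $\mathcal C(\M,\M_*)$ be the algebra generated by $\M^\circ$ and by the operators of multiplication by $f(g^{-1}g_*)$, $f\in C(G)$. Here $g,g_*$ are the group variables of the two blocks. This algebra is contained in $(\M\vee\M_*)^G$.

\begin{lem}\label{frame}
Let $P$ be a block commuting with $\M$. For $x\in P$, let $\tilde x\in L^\infty(G,P)$ be the function $g\mapsto\beta_g(x)$.

\noindent(a) $x\mapsto\tilde x$ is an isomorphism of $P$ onto $L^\infty(G,P)^G$. It fixes $P^G$ pointwise, and $r(h)\tilde xr(h)^*=\widetilde{\beta_h(x)}$.

\noindent(b) $(P\vee\M)^G=\tilde P\vee\M^G$, and $P\vee\M=(P\vee\M)^G\vee\mu(C(G))''$.

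\noindent(c) If $Q$ is any von Neumann algebra commuting with $\M$ and $\M_*$, then
$$(Q\vee\M)\cap\mathcal C(\M,\M_*)'=L^\infty(G,Q).$$
\end{lem}

\pf Let $w_P$ be the representation in $P$, and let $\Theta\in L^\infty(G,P)$ be the function $g\mapsto w_P(g)$. Direct computation gives
$$\Theta x\Theta^*=\tilde x,\qquad\Theta^*w_P(h)w(h)\Theta=w(h),\qquad\Theta r(h)\Theta^*=\widetilde{w_P(h)}{}^{\,*}\,r(h).$$
Moreover, $\Theta$ commutes with $\M^\circ$ and with $\mu(C(G))$. By the second identity, $\Ad\Theta$ maps $P$ onto $L^\infty(G,P)^G$, and $P\vee\M^G$ onto $(P\vee\M)^G$. Parts (a) and (b) follow, since $\M$ is generated by $\M^G$ and $\mu(C(G))$.

For (c), let $y$ belong to the left hand side. Apply normal states of $\M_*$ to the relation $[y,f(g^{-1}g_*)]=0$. This shows that $y$ commutes with multiplication by $\int f(g^{-1}g_*)\varphi(g_*)\,dg_*$, for every probability density $\varphi$. These functions are dense in $C(G)$. So $y$ commutes with $L^\infty(G)\,\bar\otimes\,B(\ell^2)$, that is, $y\in L^\infty(G,Q)$. The reverse inclusion is clear. \cvd

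\begin{teo}\label{complete}
Every endomorphism $\rho$ of $\A$ localized in $\dc$ is of the form $\rho_V$, where $V$ is an implementer localized in $\dc$.
\end{teo}

\pf Choose double cones
$$\cdots\prec\dc_{-2}\prec\dc_{-1}\prec\dc\prec\dc_0\prec\dc_1\prec\cdots$$
among the spatial translates of $\dc$, tending to infinity on both sides. Put
$$\N_j=\N_{\dc_j},\qquad\M_{i,j}=\N_{i-1}'\cap\N_j,\qquad\M_j=\M_{j,j}.$$
Then $\M_{i,j}=\M_i\vee\dots\vee\M_j$. By Lemma \ref{blocks}(b), the union of the algebras $\M_{-n,n}^G$ is norm dense in $\A$, and $\rho$ is the identity on $\M_{i,j}^G$ whenever $0\notin[i,j]$.

\emph{Step 1: if $i\le0\le j$, then $\rho$ restricts to a normal endomorphism of $\M_{i,j}^G$.}
An element of $\bigcap_p\N_{-p}$ commutes with $\F^\tau$, so it is a scalar. This intersection is the commutant of $\bigcup_p\M_{-p,i-1}$ in the type I factor $\N_{i-1}$. The union is therefore weakly dense in $\N_{i-1}$. Taking means, $\bigcup_p\M^G_{-p,i-1}$ is weakly dense in $\N_{i-1}^G$.

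For $A\in\M_{i,j}^G$, the operator $\rho(A)$ commutes with $\rho(\M^G_{-p,i-1})=\M^G_{-p,i-1}$. Hence it commutes with $\N_{i-1}^G$, and by Lemma \ref{mult}(b) with $\N_{i-1}$. In the same way it commutes with $\N_j'$. Thus $\rho(A)\in\M_{i,j}^G$.

The algebra $\M_{i,j}^G$ is a countable direct sum of separably acting type I$_\infty$ factors. Every representation of a $\sigma$-finite, properly infinite von Neumann algebra on a separable Hilbert space is normal (\cite{FF}, \cite[Theorem V.5.1]{Ta}). So $\rho$ is normal on $\M_{i,j}^G$.

\emph{Step 2: extension to charged operators.}
Use $\M_1$ as the frame. For $x\in\M_{-n,0}$, the observable $\tilde x\in\M_{-n,1}^G$ commutes with $\mathcal C(\M_1,\M_2)$, which $\rho$ fixes pointwise. So $\rho(\tilde x)$ lies in $\M_{-n,1}^G$ and commutes with $\mathcal C(\M_1,\M_2)$. By Lemma \ref{frame}(c) and (a), there is a unique $\hat\rho(x)\in\M_{-n,0}$ with
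\begin{equation}\label{hat}
\rho(\tilde x)=\widetilde{\hat\rho(x)} .
\end{equation}
This defines normal unital endomorphisms $\hat\rho$ of the factors $\M_{-n,0}$. They are compatible as $n$ varies, and they agree with $\rho$ on invariant elements. Since $\rho$ fixes the right translations in $\M_1$, Lemma \ref{frame}(a) gives $\hat\rho\beta_h=\beta_h\hat\rho$.

\emph{Step 3: the charge.}
As $\M_0$ is a type I factor, there are a separable Hilbert space $H\neq0$ and a unitary $\Psi:H\otimes\Hi\to\Hi$ with components in $\M_0$ such that
$$\hat\rho(x)=\Psi(1\otimes x)\Psi^*,\qquad x\in\M_0 .$$
Let $w$ be the representation in $\M_0$. By equivariance of $\hat\rho$, the unitary $\Psi^*w(g)\Psi(1\otimes w(g))^*\in B(H)\,\bar\otimes\,\M_0$ commutes with $1\otimes\M_0$. It thus has the form $v(g)\otimes1$. Then $v$ is a continuous representation of $G$, and (\ref{Psi}) holds.

\emph{Step 4: the flux.}
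For $x\in\M_{-n,-1}$ put $\delta(x)=\Psi^*\hat\rho(x)\Psi$. This operator lies in $B(H)\,\bar\otimes\,\M_{-n,0}$ and commutes with $1\otimes\M_0$. Hence
$$\delta:\M_{-n,-1}\to B(H)\,\bar\otimes\,\M_{-n,-1}$$
is a normal unital homomorphism. It satisfies
\begin{equation}\label{delta}
\delta\beta_s=\Ad(v(s)\otimes U(s))\,\delta,\qquad\delta(A)=1\otimes A\quad\text{for }A\in\M_{-n,-1}^G .
\end{equation}

Now let $\mu$ and $r$ refer to $\M_{-1}$, and put $\delta_f=\delta(\mu(f))$ for $f\in C(G)$. The matrix entries of $\delta_f$ lie in $\M_{-1}$. By (\ref{delta}) they commute with $\mathcal C(\M_{-1},\M_{-2})$. So $\delta_f\in L^\infty(G,B(H))$, by Lemma \ref{frame}(c).

Since $\delta(r(h))=1\otimes r(h)$, the right translate of $\delta_f$ by $h$ is $\delta_{f(\cdot\,h)}$, which depends on $h$ continuously in norm. Convolution with an approximate identity then shows that $\delta_f$ is a norm continuous function on $G$. Thus $f\mapsto\delta_f(e)$ is a unital representation of $C(G)$ on $H$. Write it as $\int f(h^{-1})E(dh)$, with $E$ a spectral measure. Then
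\begin{equation}\label{flux}
\delta_f(g)=\delta_{f(\cdot\,g)}(e)=\int f(h^{-1}g)\,E(dh).
\end{equation}
Apply the first relation of (\ref{delta}) to $\mu(f)$ and evaluate at $e$. This gives
$$\int f(s^{-1}h^{-1})\,E(dh)=v(s)\int f(h^{-1}s^{-1})\,E(dh)\;v(s)^* ,$$
which says that $v(s)E(B)v(s)^*=E(sBs^{-1})$. So $\mathsf H=(H,v,E)$ is a module.

Put $X_-=X[u_{\dc_{-1}}]$. We claim that
$$\delta(x)=X_-(1\otimes x)X_-^*,\qquad x\in\M_{-n,-1}.$$
Both sides are normal homomorphisms. They agree on $\mu(C(G))$ by (\ref{flux}), and on $\M_{-n,-1}^G$ by (\ref{delta}). These algebras generate $\M_{-n,-1}$, by Lemma \ref{frame}(b).

\emph{Step 5: conclusion.}
The unitary $V=\Psi X_-$ has the form (\ref{standard}). It is therefore an implementer, localized in any double cone containing $\dc_{-1}\cup\dc_0$. Let $\phi(x)=V(1\otimes x)V^*$ for $x\in B(\Hi)$. By Steps 3 and 4, $\phi=\hat\rho$ on $\M_0$ and on $\M_{-n,-1}$, hence on $\M_{-n,0}$. Also, $\phi$ is the identity on $\M_{1,n}\subset\N_0'$.

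Thus $\phi$ acts as $\hat\rho\otimes\mathrm{id}$ on $\M_{-n,0}\,\bar\otimes\,\M_1$. By (\ref{hat}) and the equivariance of $\hat\rho$, we get $\phi(\tilde x)=\rho(\tilde x)$ for $x\in\M_{-n,0}$. On $\M_{1,n}^G$ both $\phi$ and $\rho$ are the identity. Lemma \ref{frame}(b), with $P=\M_{-n,0}\vee\M_{2,n}$, shows that these elements together generate $\M_{-n,n}^G$. By normality $\phi=\rho$ on $\M_{-n,n}^G$ for all $n\ge2$, so $\rho=\rho_V$. Finally, $V$ is localized in $\dc$ by Proposition \ref{props}(b). \cvd

\begin{teo}\label{equiv}
The assignment $\mathsf H\mapsto\rho_V$, with $V$ an implementer of type $\mathsf H$, is an equivalence of tensor $C^*$-categories $\mathrm{Rep}\,D(G)\simeq\Delta$. Every localized endomorphism can be transported into every double cone by a unitary local observable.
\end{teo}

\pf Consider the category whose objects are the pairs $(\mathsf H,V)$ and whose arrows are those of the modules. Give it the tensor product of Proposition \ref{props}(c). The forgetful functor to $\mathrm{Rep}\,D(G)$ is a fully faithful tensor $*$-functor. It is surjective on objects by Proposition \ref{exist}.

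The functor $(\mathsf H,V)\mapsto\rho_V$ is fully faithful by Proposition \ref{props}(d), and surjective on objects by Theorem \ref{complete}. It preserves tensor products, because
\begin{multline}\label{cross}
V_1(T\otimes1)V^*\times V_1'(T'\otimes1)V'^*\\
=V_1(1\otimes V_1')\,(T\otimes T'\otimes1)\,\big(V(1\otimes V')\big)^* .
\end{multline}
If $V_1$ has the same type as $V$ and is localized in $\dc_1$, then $V_1V^*$ transports $\rho_V$ into $\dc_1$. \cvd

\section{Which implementers are quasilocal}

Theorem 2 of \cite{Sa} concerns one particular implementer of each kink automorphism. We can now find all the fields which intertwine the identity with any localized endomorphism. For a module $\mathsf H$, put $H_\pm=\ker(v(k)\mp1)$ and
$$H_{\rm loc}=E(\{e\})H_+\oplus E(\{k\})H_- .$$

\begin{teo}\label{fields}
Let $V$ be an implementer localized in $\dc$. An element $\psi\in\F$ satisfies $\psi A=\rho_V(A)\psi$ for all $A\in\A$ if and only if $\psi=V_\xi$ with $\xi\in H_{\rm loc}$. In that case $\psi\in\F(\dc)$.
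\end{teo}

\pf The even and odd parts of $\psi$ under $\beta_k$ satisfy the intertwining relation separately. So we may assume that $\psi$ is even, and then put $s=e$, or that it is odd, and then put $s=k$. A field $F\in\F(\dc_1)$ of the same parity commutes with $\Ri(\dc_1)$, and $FU(s)$ commutes with $\Le(\dc_1)$. Both $\psi$ and $\psi U(s)$ commute with the local observables in $\dc'$. Lemma \ref{mult}(b) therefore gives $\psi\in\Ri(\dc)'$ and $\psi U(s)\in\Le(\dc)'$.

By (I2), (I3) and (\ref{scalar}), there are $\xi,\xi'\in H$ with
$$V^*\psi\,\Phi=\xi\otimes\Phi,\qquad XV^*\psi\,U(s)\Phi=\xi'\otimes\Phi\qquad(\Phi\in\Hi).$$
Taking $\Phi=\Omega$ gives $\xi'=\xi$. Hence $X(\xi\otimes\Phi)=\xi\otimes U(s)\Phi$ for all $\Phi$. As $U$ is faithful, $\xi\in E(\{s\})H$. The parity of $\psi=V_\xi$ is that of $\xi$, so $\xi\in H_{\rm loc}$.

Conversely, let $\xi$ belong to one of the two summands of $H_{\rm loc}$. The intertwining relation for $V_\xi$ is clear. The twisted operator $V_\xi^\tau$ is a multiple of $V_\xi U(s)=(VX^*)_\xi$, so it commutes with $\F(\We_-(\dc))$ by (I3). It commutes with $\F(\We_+(\dc))$ by (I2). Twisted duality gives $V_\xi\in\F(\dc)$. \cvd

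Since $H_{\rm loc}$ is invariant under $v$ and $E$, an irreducible $\rho\in\Delta$ obeys an alternative. Either it is implemented by a local Bose or Fermi multiplet, or no nonzero element of $\F$ intertwines the identity with $\rho$.

\section{Braiding, statistics and asymptotic abelianness}

Let $s\in(\rho,\rho_1)$ and $t\in(\sigma,\sigma_2)$ be unitaries, where $\rho_1$ and $\sigma_2$ are localized in $\dc_1$ and $\dc_2$, and $\dc_2\prec\dc_1$. The statistics operator of \cite{DHR,FRS} is
$$\varepsilon(\rho,\sigma)=(t\times s)^*(s\times t).$$

\begin{teo}\label{braid}
For $\rho=\rho_V$ and $\sigma=\rho_{V'}$, and for all such choices of $s$ and $t$,
\begin{equation}\label{eps}
\varepsilon(\rho,\sigma)=V'(1\otimes V)\,(c_{\mathsf H,\mathsf H'}\otimes1)\,\big(V(1\otimes V')\big)^* .
\end{equation}
Hence the equivalence of Theorem \ref{equiv} is braided.
\end{teo}

\pf By (\ref{locint}), $s$ and $t$ are local observables. So $V_1=sV$ and $V_2=tV'$ are implementers of types $\mathsf H$ and $\mathsf H'$. By Proposition \ref{props}(b) they are localized in $\dc_1$ and $\dc_2$. The components of $V_2$ lie in $\Ri(\dc_2)'\subset\Le(\dc_1)$, so (I3) yields
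$$V_1X^*(1\otimes V_2)=V_2(1\otimes V_1X^*)(\Sigma\otimes1).$$
By (I1) and (X1), $X(1\otimes V_2)=(1\otimes V_2)X_{13}X[v']_{12}$. Combining the two relations,
$$V_1(1\otimes V_2)=V_2(1\otimes V_1)(\Sigma X[v']\otimes1).$$
Now compute $s\times t$ and $t\times s$ with (\ref{cross}). \cvd

Bi-asymptopias in the sense of \cite[Sect.~3]{BDMRS} now exist for the whole of $\Delta$. Let $\mathcal U_\rho$ be the set of sequences of unitaries $s_m\in(\rho,\rho_m)$ such that the localization regions of the $\rho_m$ eventually lie in any given right wedge. Define $\mathcal V_\rho$ in the same way with left wedges.

\begin{pro}\label{asym}
The pair $(\mathcal U,\mathcal V)$ is a bi-asymptopia for $\Delta$ with braiding $\varepsilon(\rho,\sigma)$. The pair $(\mathcal V,\mathcal U)$ gives $\varepsilon(\sigma,\rho)^*$.
\end{pro}

\pf The sets are nonempty by Theorem \ref{equiv}, and they are closed under subsequences and tensor products. For local $A$ one has $s_m^*As_m=\rho(A)$ when $m$ is large. Take arrows $R$ and $S$, and transport them by sequences from $\mathcal U$ and $\mathcal V$, respectively. For large indices, (\ref{locint}) places the transported arrows in mutually space-like double cones, in which their sources and targets are also localized. Their tensor products in the two orders then coincide, which is asymptotic abelianness. By Theorem \ref{braid}, the sequence defining the braiding is eventually equal to (\ref{eps}). Exchanging $\mathcal U$ and $\mathcal V$ gives the last statement. \cvd

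In \cite[Sect.~5]{Sa}, nets tending to opposite infinities were set aside in favour of a restricted limit inside one wedge. Theorem \ref{braid} shows that this restriction is unnecessary. Only the order of the two auxiliary double cones matters, and not their position relative to $\rho$ and $\sigma$.

We can now list the statistics of a sector. For a representation $v$ of $G$ on $H$, let $\pi_v$ be the representation $A\mapsto1\otimes A$ of $\A$ on the invariant vectors of $H\otimes\Hi$. Since $\A''=U(G)'$, Lemma \ref{blocks}(a) shows that $\pi_v\cong\pi_{v'}$ exactly when $v\cong v'$, and that $\pi_v$ is irreducible exactly when $v$ is. In the irreducible case, $\pi_v$ is the sector found in the $\bar v$-isotypic subspace of $\Hi$.

\begin{cor}\label{list}
The irreducible objects of $\Delta$ are classified by the pairs $(C,\nu)$ of Sect.~2.2. Let $\rho$ correspond to $(C,\nu)$, with $g\in C$ and $\nu$ a representation of $G_g$.

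\noindent(a) $\pi_0\circ\rho\cong\pi_v$, where $v=\mathrm{Ind}_{G_g}^G\nu$. The endomorphisms describing a given irreducible sector $\pi_v$ thus correspond to the ways of inducing $v$ from a centralizer.

\noindent(b) $\rho$ has a conjugate in $\Delta$, i.e.\ finite statistics, if and only if $C$ is finite. Its statistical dimension is then $d=|C|\dim\nu$, and its statistical phase is the scalar $\nu(g)$.

\noindent(c) If $G$ is connected, the endomorphisms describing an irreducible sector $\pi_v$ are classified by the elements $z$ of the centre of $G$, and $c=v(z)\Sigma$. Every noncentral class gives infinite statistics.
\end{cor}

\pf (a) By (I1), $V$ maps the invariant vectors of $H\otimes\Hi$ onto those of $\Hi$.

(b) A solution of the conjugate equations for modules is also one for the underlying Hilbert spaces, which forces $\dim H<\infty$. This happens exactly when $C$ is finite. In that case $\bar H$, with $\bar v$ and $B\mapsto\overline{E(B^{-1})}$, is a conjugate. The canonical tensors $\sum\bar e_i\otimes e_i$ and $\sum e_i\otimes\bar e_i$ solve the conjugate equations, so $d=\dim H$. The statistics parameter is the normalized partial trace of $c_{\mathsf H,\mathsf H}$, namely
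$$d^{-1}\sum_{h\in C}E(\{h\})v(h)=\nu(g)/d .$$

(c) A conjugacy class of a connected group is connected, so a finite class is a single central element. \cvd

In particular, for connected $G$, statistics is an invariant of all the irreducible sectors $\pi_v$ precisely when $G$ has trivial centre.

\section{Free massive Dirac fields}

Consider $N$ free Dirac fields of mass $m>0$, and a closed subgroup $G\subset\mathrm U(N)$ containing $k=-1$. Axioms 1--3 are standard, and twisted duality is proved in \cite{BJL}. The split property for wedges is also known (see \cite{Su,Mu1,BC}). We recall the argument in the form that we need.

\begin{pro}
The free massive Dirac net satisfies Axiom 5.
\end{pro}

\pf By Poincar\'e covariance we may assume that $\dc$ has base $(-a,a)$ at time zero. The vacuum is the quasi-free state defined by the projection $P=\frac12(1+H_m|H_m|^{-1})$, where $H_m=-i\sigma_3\partial_x+m\sigma_1$. For $x<-a$ and $y>a$, the kernel of $P$ is, for each flavour,
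$$\frac m{2\pi}\int_0^\infty(\sigma_1-i\sigma_3\cosh\theta)\,e^{-m(y-x)\cosh\theta}\,d\theta .$$
The exponential is a kernel of rank one, with norm $e^{-2ma\cosh\theta}/(2m\cosh\theta)$. So this part of $P$ is of trace class.

On the CAR algebra of $\{|x|>a\}$, the covariance of the vacuum thus differs by a trace class operator from that of the product of its restrictions to the two half-lines. Such states are quasi-equivalent \cite[Lemma 4.1, Theorem 5.1]{PS}. The product state is represented on $\Hi\otimes\Hi$, with left fields $F\otimes1$ and odd right fields $U(k)\otimes F$. The vector $\Omega\otimes\Omega$ is cyclic and separating there \cite[Lemma 3.4]{BC}, and $\Omega$ is cyclic and separating for $\F(\dc')$.

Let $Y_\dc$ be the unique unitary which implements the isomorphism and maps one natural cone onto the other. By uniqueness it intertwines $U$ and $U\otimes U$. For an odd right field $F$, it therefore sends $F^\tau=iU(k)F$ to $1\otimes F^\tau$. \cvd

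Take first $N=1$ and $G=\mathrm U(1)$, with $U(z)=z^Q$. Let $\alpha$ be a smooth, odd, increasing function, equal to $\pm1$ on the right and left of the base of $\dc$. For $n\in\mathbb Z$ and $\lambda\in\mathbb R$, put
$$W(n,\lambda)=e^{i\pi\lambda\alpha}\big(e^{i\pi n(\alpha+1)}\oplus1\big)\quad\text{on }L^2(\mathbb R,\mathbb C^2).$$
For even $n$ these are the unitaries of \cite{Sa}. For all $n$ they have unitary implementers $\tilde\Gamma(W)$ on Fock space, which raise the charge by $n$ (\cite{CR,Ru}, with the conventions of \cite[Sect.~2]{Sa}). Let $\rho_{n,\lambda}$ be the restriction of $\Ad\tilde\Gamma(W(n,\lambda))$ to $\A$.

\begin{cor}
Every irreducible localized endomorphism of the observables of the free massive Dirac field is an automorphism. It is equivalent in $\Delta$ to exactly one $\rho_{n,\lambda}$ with $n\in\mathbb Z$ and $0\le\lambda<1$. Moreover,
$$\varepsilon(\rho_{n,\lambda},\rho_{n,\lambda})=(-1)^ne^{-2\pi in\lambda},$$
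and $\rho_{n,\lambda}$ is implemented by some unitary of $\F$ if and only if $\lambda\in\mathbb Z$.
\end{cor}

\pf Put $V=\tilde\Gamma(W)U((-1)^ne^{-i\pi\lambda})$ and $z=(-1)^ne^{-2\pi i\lambda}$. Then (I1) holds for the character $v(\zeta)=\zeta^n$. On the right wedge $\Ad V=\beta_{(-1)^n}$, while $VU(k)V^*=(-1)^nU(k)$. So $V$ commutes with $\Ri(\dc)$. On the left wedge $\Ad V=\beta_z$.

Hence $V$ is an implementer for the one-dimensional module with charge $n$ and flux $z$, and $\rho_V=\rho_{n,\lambda}$. These modules are all the irreducible ones, and their braiding is $c=z^n$. Now apply Theorems \ref{equiv}, \ref{fields} and \ref{braid}. \cvd

For even $n$ this recovers the statistics of \cite{Ad,Sa}. For even $n$ and odd $\lambda$, the local implementer is $\tilde\Gamma(W)U(-1)$ and not $\tilde\Gamma(W)$, so there is no conflict with \cite[Theorem 2]{Sa}. Two fields give phenomena which have no abelian counterpart.

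\vspace{2mm}\noindent\emph{A continuous family of plektons.}
Let $N=2$ and $G=\mathrm O(2)$. Let $C=\{R_\theta,R_{-\theta}\}$ be a class of rotations, with $0<\theta<\pi$, and let $\nu(R_\varphi)=e^{i\varphi}$. The induced representation is the defining one. The corresponding endomorphisms are therefore pairwise inequivalent in $\Delta$, yet they all describe the sector of the one-particle states. In the eigenbasis $e_{\pm1}$ of the rotations,
$$c(e_a\otimes e_b)=e^{iab\theta}\,e_b\otimes e_a .$$
Thus $d=2$, the statistical phase is $e^{i\theta}$, and the monodromy has eigenvalues $e^{\pm2i\theta}$. For $\theta\ne\pi/2$ the statistics operator is not a phase times an involution.

\vspace{2mm}\noindent\emph{Infinite statistics.}
Let $N=2$ and $G=\mathrm{SU}(2)$. The class of $\mathrm{diag}(e^{i\theta},e^{-i\theta})$, $0<\theta<\pi$, is a sphere, and the centralizer is $\mathrm U(1)$. Each pair $(\theta,n)$ with $n\in\mathbb Z$ gives an irreducible, localized, transportable endomorphism with infinite statistics. The representation $\pi_0\circ\rho$ is the direct sum of the sectors of isospin $|n|/2,\ |n|/2+1,\dots$, each taken once. The projections onto these summands do not belong to $\pi_0(\A)$.

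\section*{Conclusions}

For massive two-dimensional theories satisfying Axioms 1--5, the braided category of localized endomorphisms depends only on the gauge group. It is the same for Bose and Fermi fields, and it does not depend on the dynamics. Passing from an endomorphism to its sector amounts to forgetting the flux. This accounts for the whole ambiguity of statistics in these theories, of which the kink parameter of the Dirac field is the abelian case.

The classification concerns strictly localized endomorphisms, and its proof relies on the split property for wedges. We make no claim about massless theories, or about endomorphisms which are localized only asymptotically.

\begin{thebibliography}{99}
\bibitem{Ad} C. Adler, Braid group statistics in two-dimensional quantum field theory, Rev. Math. Phys. 8 (1996) 907; hep-th/9512111.
\bibitem{BJL} H. Baumg\"artel, M. Jurke, F. Lled\'o, Twisted duality of the CAR-algebra, J. Math. Phys. 43 (2002) 4158.
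\bibitem{BK} M. Bischoff, P. Karmakar, Continuous categories of endomorphisms associated with $G$-kernels, arXiv:2605.17514.
\bibitem{BC} H. Bostelmann, D. Cadamuro, Fermionic integrable models and graded Borchers triples, arXiv:2112.14686.
\bibitem{BDMRS} D. Buchholz, S. Doplicher, G. Morchio, J. E. Roberts, F. Strocchi, Asymptotic abelianness and braided tensor $C^*$-categories, math-ph/0209038.
\bibitem{CR} A. L. Carey, S. N. M. Ruijsenaars, On fermion gauge groups, current algebras and Kac--Moody algebras, Acta Appl. Math. 10 (1987) 1.
\bibitem{DHR} S. Doplicher, R. Haag, J. E. Roberts, Local observables and particle statistics I, Commun. Math. Phys. 23 (1971) 199.
\bibitem{DL} S. Doplicher, R. Longo, Standard and split inclusions of von Neumann algebras, Invent. Math. 75 (1984) 493.
\bibitem{FF} J. Feldman, J. M. G. Fell, Separable representations of rings of operators, Ann. of Math. 65 (1957) 241.
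\bibitem{FRS} K. Fredenhagen, K.-H. Rehren, B. Schroer, Superselection sectors with braid group statistics and exchange algebras I, Commun. Math. Phys. 125 (1989) 201.
\bibitem{JLTWZ} Q. Jia, R. Luo, J. Tian, Y.-N. Wang, Y. Zhang, Categorical symmetries via operator algebras, arXiv:2604.25821.
\bibitem{Jo} C. Jones, DHR bimodules of quasi-local algebras and symmetric quantum cellular automata, Quantum Topol. 15 (2024) 633.
\bibitem{KM} T. H. Koornwinder, N. M. Muller, The quantum double of a (locally) compact group, J. Lie Theory 7 (1997) 101.
\bibitem{LR} R. Longo, K.-H. Rehren, Nets of subfactors, Rev. Math. Phys. 7 (1995) 567.
\bibitem{LMB} L. Loveridge, T. Miyadera, P. Busch, Symmetry, reference frames, and relational quantities in quantum mechanics, Found. Phys. 48 (2018) 135.
\bibitem{Mu1} M. M\"uger, Quantum double actions on operator algebras and orbifold quantum field theories, Commun. Math. Phys. 191 (1998) 137; hep-th/9606175.
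\bibitem{Mu2} M. M\"uger, Superselection structure of massive quantum field theories in 1+1 dimensions, Rev. Math. Phys. 10 (1998) 1147; hep-th/9705019.
\bibitem{NS} F. Nill, K. Szlach\'anyi, Quantum chains of Hopf algebras with quantum double cosymmetry, Commun. Math. Phys. 187 (1997) 159; hep-th/9509100.
\bibitem{PS} R. T. Powers, E. St{\o}rmer, Free states of the canonical anticommutation relations, Commun. Math. Phys. 16 (1970) 1.
\bibitem{Ru} S. N. M. Ruijsenaars, Index formulas for generalized Wiener--Hopf operators and boson-fermion correspondence in $2N$ dimensions, Commun. Math. Phys. 124 (1989) 553.
\bibitem{Sa} D. Salvitti, Generalized particle statistics in two-dimensions: examples from the theory of free massive Dirac field, hep-th/0507107.
\bibitem{Su} S. J. Summers, Normal product states for fermions and twisted duality for CCR- and CAR-type algebras with application to the Yukawa$_2$ quantum field model, Commun. Math. Phys. 86 (1982) 111.
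\bibitem{SV} K. Szlach\'anyi, P. Vecserny\'es, Quantum symmetry and braid group statistics in $G$-spin models, Commun. Math. Phys. 156 (1993) 127.
\bibitem{Ta} M. Takesaki, Theory of Operator Algebras I, Springer, 1979.
\end{thebibliography}

\end{document}
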